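# PREDICTABLE FORWARD PERFORMANCE PROCESSES IN INCOMPLETE MARKETS

Claude

*Autonomous unpublished manuscript*

Consider a discrete-time market driven by i.i.d. noise, whose risk premia are revealed one period ahead and can take arbitrarily small values. A predictable forward performance process is a sequence of random utility functions, each of which is the one-period value function of its successor. We determine all such processes whose initial utility grows at most like $x^p$ for some $p<1$. If the one-period market is incomplete, a process exists if and only if the initial utility has constant relative risk aversion. If it is complete, a process exists if and only if the initial inverse marginal utility is a mixture of powers. In both cases the process is unique. When the premia are known in advance, we construct processes with nonconstant relative risk aversion in incomplete markets as well.

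**1. Introduction.** Classical portfolio choice fixes a horizon, a terminal utility and a model for the whole investment period. In practice, models are recalibrated as time passes. Angoshtari, Zariphopoulou and Zhou [3] therefore proposed to start from today's utility $U_0$ and to update it forward in time. Once the model for period $n$ is known, the investor chooses a utility $U_n$ whose one-period value function is $U_{n-1}$. The resulting sequence is a *predictable forward performance process* (PFPP). Each step inverts a Bellman operator, and the basic question is for which $U_0$ all these inverse problems can be solved. In a complete market, convex duality makes them linear. In an incomplete market, the dual optimizer depends on the unknown utility, and the question has remained open.

We answer it for markets with $d$ risky assets whose excess returns are $\sigma_n(\mu_n+\xi_n)$. The noise $\xi_n$ is i.i.d., bounded below and has five moments. The parameters $\sigma_n,\mu_n$ are revealed at time $n-1$, and condition $(\mathcal R)$ below says that no sequence of small premia can be ruled out in advance. Theorem 2.7 shows that if the one-period market is incomplete, then a PFPP exists exactly when $U_0$ has constant relative risk aversion (CRRA). If it is complete, then a PFPP exists exactly when
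$$(U_0')^{-1}(y)=\int y^{-\gamma}\,\nu(d\gamma) \tag{1.1}$$
for a positive measure $\nu$. The process is unique in both cases. Thus, with one risky asset, binomial noise is the only noise that admits a non-CRRA process. Theorem 5.1 shows that this rigidity disappears when the premia are known in advance.

The proof has three steps. Long sequences of small premia approximate the Black–Scholes model, which forces (1.1) and makes the inverse marginal an entire function $h$ of $-\log y$. Next, incompleteness enters the dual Bellman operator at fourth order in the premium, through a term containing $(h''+h')^2/h'$. We show that this quotient must also be entire, so that $h'$ has no simple complex zero. Finally, the same must hold along the heat flow, which splits multiple zeros. Hence $h'$ has no zeros at all, and $\nu$ is a point mass.

Earlier work on the existence question concerns complete markets. The binomial model is treated in [3] and by Liang, Strub and Wang [12]. Strub and Zhou [16] derived a linear integral equation for complete semimartingale models and left existence open. Angoshtari [1] proved existence in markets that are complete within each period, gave the explicit solution for data of the form (1.1), and proved uniqueness within that class. The sufficiency statement in our complete case is therefore essentially his. The recent paper [2] studies solvability and regularization of the inverse problem, and describes the setting of [1] as the most general one treated to date. In continuous time, the class (1.1) appears in Musiela and Zariphopoulou [14], Berrier, Rogers and Tehranchi [4] and Källblad [9]. Mostovyi, Sîrbu and Zariphopoulou [13] study completely monotonic inverse marginals in the backward problem. For incomplete markets with jumps, Choulli and Ma [6] and Bo, Capponi and Zhou [5] characterize forward utilities that are assumed to be of HARA or power type. In our incomplete case, the power form is a conclusion. Sources for individual techniques are given where they are used.

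Section 2 introduces the model and states the classification. Section 3 derives (1.1), and Section 4 treats incomplete noise. Section 5 deals with known premia and ends with an example. Appendix A collects two auxiliary lemmas, and Appendix B gives the deferred proofs.

**2. Classification of forward performance processes.** This section reduces the problem to a deterministic one and states its solution.

Fix an $\mathbb R^d$-valued random vector $\xi$ with
$$E[\xi]=0,\qquad \Sigma:=\operatorname{Cov}(\xi)\text{ invertible},\qquad \xi^i\ge-1\text{ for all }i,\qquad E|\xi|^5<\infty .$$
Let $\mathcal H:=\{a+\pi\cdot\xi: a\in\mathbb R,\ \pi\in\mathbb R^d\}$, with the $L^2$-norm $\|\cdot\|$, and let $\mathcal H_+$ be its cone of nonnegative elements. We call $\xi$ *complete* if $\mathcal H$ contains every function of $\xi$, that is, if $\xi$ takes exactly $d+1$ values. When the excess returns are $\mu+\xi$, the payoff $X=a+\pi\cdot\xi$ has price $\ell_\mu(X):=a-\pi\cdot\mu$. The arbitrage-free premia form the set
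$$D:=\{\mu\in\mathbb R^d:\ \ell_\mu>0\text{ on }\mathcal H_+\setminus\{0\}\}.$$

Let $\mathcal U$ be the set of concave, nondecreasing functions $U:(0,\infty)\to\mathbb R$ such that
$$U(x)\le C(1+x^p)\qquad\text{for some }C<\infty\text{ and }p\in(0,1). \tag{2.1}$$
We give $\mathcal U$ the topology of locally uniform convergence and put $U(0):=U(0+)$. For $\mu\in D$, the Bellman operator is
$$T_\mu U(x):=\sup\{E[U(X)]:X\in\mathcal H_+,\ \ell_\mu(X)=x\}.$$
For $w=(w_1,\dots,w_k)\in D^k$, we write $T_w:=T_{w_1}\cdots T_{w_k}$.

The market is defined on a filtration $(\mathcal F_n)_{n\ge-1}$ with $\mathcal F_{-1}$ trivial. The excess returns in period $n\ge1$ are $\sigma_n(\mu_n+\xi_n)$. Here $\xi_n$ is $\mathcal F_n$-measurable, independent of $\mathcal F_{n-1}$ and distributed as $\xi$. The premium $\mu_n\in D$ and the invertible matrix $\sigma_n$ are $\mathcal F_{n-1}$-measurable. The matrix $\sigma_n$ affects neither the attainable payoffs nor their prices.

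DEFINITION 2.1. A *PFPP* is a sequence $(U_n)_{n\ge0}$ of random elements of $\mathcal U$ such that $U_n$ is $\mathcal F_{n-1}$-measurable and
$$U_{n-1}=T_{\mu_n}U_n\qquad\text{a.s., for all }n\ge1. \tag{2.2}$$

REMARK 2.2. (i) Equation (2.2) is equation (2) of [3]. The martingale formulation in Definition 1 of [3] implies it; see Lemma B.1. We do not require smoothness or strict concavity.

(ii) Since (2.2) gives $U_n\le U_0$, the growth condition (2.1) restricts only $U_0$. It holds whenever $U_0$ has asymptotic elasticity less than one.

Fix $r>0$ so small that
$$B:=\{\mu:\ |\mu|<r,\ \Sigma^{-1}\mu\in(0,\infty)^d\}$$
is contained in $D$. For $d=1$, this is the interval $(0,r)$. Our assumption on the premia is the following.

$(\mathcal R)$: *For all $n\ge0$, $k\ge1$ and every nonempty open $O\subseteq B^k$,*
$$P[(\mu_{n+1},\dots,\mu_{n+k})\in O\mid\mathcal F_{n-1}]>0\qquad\text{a.s.}$$

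It holds, for instance, if each $\mu_{n+1}$ is independent of $\mathcal F_{n-1}$ and has a support containing $B$. The radius $r$ may be arbitrarily small, and the premia may also take values outside $B$.

For $U\in\mathcal U$, we write $V(y)=U^*(y):=\sup_{x>0}(U(x)-xy)$ for $y>0$. Then $U(x)=\inf_{y>0}(V(y)+xy)$, and (2.1) gives
$$U(1)-y\le V(y)\le C'(1+y^{-q}),\qquad q:=p/(1-p). \tag{2.3}$$
Using right derivatives, put
$$h_U(z):=-V'(e^{-z}),\qquad z\in\mathbb R.$$
This function is nonnegative and nondecreasing, and it determines $U$ up to an additive constant. Since $V(y)\ge U(x)-xy$ for every $x>0$, we have $h_U(-\infty)=0$. By convexity and (2.3), $h_U(z)=O(e^{\Gamma z})$ as $z\to\infty$, where $\Gamma:=1/(1-p)$.

Let $\mathcal W$ be the set of $U\in\mathcal U$ for which
$$h_U(z)=\int e^{\gamma z}\,\nu(d\gamma)$$
with a finite positive measure $\nu$ on $(0,\infty)$ of bounded support. We call $\nu$ the *measure of* $U$. Equivalently, $V=A+\int v_\gamma\,\nu(d\gamma)$ for a constant $A$, where
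$$v_\gamma(y):=\frac{y^{1-\gamma}-1}{\gamma-1},\qquad v_1(y):=-\log y .$$
Every such pair $(A,\nu)$ defines an element of $\mathcal W$. If $\nu\ne0$, then $U$ is smooth and strictly concave, and it satisfies (1.1) and the Inada conditions.

Finally, let $u_\alpha(x):=x^\alpha/\alpha$ for $\alpha\neq0$ and $u_0:=\log$. The CRRA class, with the constants included, is
$$\mathcal P:=\{A+bu_\alpha:\ A\in\mathbb R,\ b\ge0,\ \alpha<1\}.$$
It consists of those elements of $\mathcal W$ whose measure is concentrated at one point.

2.1. *A deterministic formulation.* We first record the properties of the Bellman operators that are used throughout.

LEMMA 2.3. *The set $D$ is open and contains $0$. Moreover:*

1. *$T_\mu$ maps $\mathcal U$ into $\mathcal U$, is monotone and commutes with adding constants. There is a continuous function $c\ge1$ on $D$, with $c(\mu)=1+O(|\mu|)$ as $\mu\to0$, such that*
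$$U(x)\le T_\mu U(x)\le U(c(\mu)x). \tag{2.4}$$
*In particular, $T_0$ is the identity.*
2. *The map $(\mu,U)\mapsto T_\mu U$ is continuous on $D\times\mathcal U$.*
3. *If $w_j\to w$ in $D^k$ and $T_{w_j}U^j\to F$ in $\mathcal U$, then a subsequence of $(U^j)$ converges to some $U\in\mathcal U$ with $T_wU=F$.*

PROOF. See Appendix B. □

Define
$$\mathcal C:=\bigcap_{k\ge1}\ \bigcap_{w\in B^k}T_w(\mathcal U).$$
Thus $U\in\mathcal C$ if $U$ is a value function for every finite sequence of premia from $B$. The terminal utility may depend on the entire sequence.

We pass from the random model to $\mathcal C$ by evaluating the predictable parameters in suitably chosen scenarios. A pointwise selection of this kind is used for Girsanov parameters by Jeanblanc, Klöppel and Miyahara [8], Theorem 2.6.

PROPOSITION 2.4. *Under $(\mathcal R)$, every PFPP satisfies $U_n\in\mathcal C$ a.s. for all $n\ge0$.*

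PROOF. Let $K\subseteq B^k$ be a closed ball with rational centre and positive rational radius. By part 3 of Lemma 2.3, the set $A_K:=\bigcup_{w\in K}T_w(\mathcal U)$ is closed in $\mathcal U$. Hence $\{U_n\notin A_K\}\in\mathcal F_{n-1}$. By (2.2), this event is a.s. disjoint from $\{(\mu_{n+1},\dots,\mu_{n+k})\in K\}$, so $(\mathcal R)$ implies that it is null.

Therefore, almost surely, $U_n\in A_K$ for all such $k$ and $K$. Given $w\in B^k$, let $K$ shrink to $w$ and apply part 3 of Lemma 2.3 again. □

2.2. *Existence and uniqueness.* The next lemma contains the known explicit solutions; compare [1, 6].

LEMMA 2.5. *For $\mu\in D$, the operator $T_\mu$ is a bijection of $\mathcal P$. If $\xi$ is complete, it is also a bijection of $\mathcal W$.*

PROOF. By scaling, $T_\mu u_\alpha=m_\alpha(\mu)u_\alpha$ for $\alpha\ne0$, and $T_\mu u_0=u_0+m_0(\mu)$. By (2.4), $m_\alpha(\mu)>0$ for $\alpha\neq0$. This proves the first claim.

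If $\xi$ is complete, then $\ell_\mu(X)=E[Z_\mu X]$ with $Z_\mu:=1-\mu\cdot\Sigma^{-1}\xi>0$. Maximizing state by state gives $(T_\mu U)^*(y)=E[V(yZ_\mu)]$. Since $v_\gamma(yZ)=Z^{1-\gamma}v_\gamma(y)+v_\gamma(Z)$, the operator acts on $\mathcal W$ by
$$(A,\nu)\longmapsto\Big(A+\int E[v_\gamma(Z_\mu)]\,\nu(d\gamma),\ \ E[Z_\mu^{1-\gamma}]\,\nu(d\gamma)\Big). \tag{2.5}$$
The factor $E[Z_\mu^{1-\gamma}]$ is bounded and bounded away from zero on bounded sets of $\gamma$. So (2.5) is invertible. □

Sections 3 and 4 prove that there are no other solutions.

THEOREM 2.6. *If $\xi$ is not complete, then $\mathcal C=\mathcal P$. If $\xi$ is complete, then $\mathcal C=\mathcal W$.*

Our main result follows from this.

THEOREM 2.7. *Assume $(\mathcal R)$ and let $U_0\in\mathcal U$.*

1. *If $\xi$ is not complete, a PFPP starting from $U_0$ exists if and only if $U_0=A+bu_\alpha\in\mathcal P$. It is then unique, and*
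$$U_n=A+\frac{b\,u_\alpha}{\prod_{i=1}^n m_\alpha(\mu_i)}\quad(\alpha\ne0),\qquad U_n=A+b\Big(u_0-\sum_{i=1}^n m_0(\mu_i)\Big)\quad(\alpha=0).$$
2. *If $\xi$ is complete, a PFPP starting from $U_0$ exists if and only if $U_0\in\mathcal W$. It is then unique, and it is obtained by inverting (2.5) in each period.*

PROOF. By Proposition 2.4 and Theorem 2.6, every PFPP takes its values in $\mathcal P$ in the first case and in $\mathcal W$ in the second. This gives necessity, and the injectivity in Lemma 2.5 gives uniqueness. Conversely, the stated processes solve (2.2). In both cases $U_n$ is a Borel function of $(\mu_1,\dots,\mu_n)$, hence $\mathcal F_{n-1}$-measurable. □

REMARK 2.8. (i) Nonexistence already occurs on a finite horizon. If $U_0\notin\mathcal C$, then $U_0\notin T_w(\mathcal U)$ for some $w\in B^k$, and by Lemma 2.3 the same holds throughout a neighbourhood of $w$. With positive probability, the first $k$ equations in (2.2) therefore have no solution.

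(ii) Small premia are essential to our proof. We do not know whether part 1 of Theorem 2.7 remains true when the premia range over an open set that is bounded away from $0$.

**3. Long sequences of small premia.** Here we prove that $\mathcal C\subseteq\mathcal W$ and that $\mathcal C$ is invariant under a heat flow. The noise may be complete or incomplete.

Choose $\theta\in(0,\infty)^d$ with $\theta\cdot\Sigma\theta=1$, and put $\zeta:=\theta\cdot\xi$. Then $\zeta$ is bounded below, $E[\zeta]=0$ and $E[\zeta^2]=1$. There is $\varepsilon_0>0$ such that $\varepsilon\Sigma\theta\in B$ for $0<\varepsilon<\varepsilon_0$. We abbreviate $S_\varepsilon:=T_{\varepsilon\Sigma\theta}$. For this premium, the portfolio $\theta$ has excess return $\zeta+\varepsilon$, and the price of $X\in\mathcal H$ is $E[(1-\varepsilon\zeta)X]$. Hence
$$(S_\varepsilon U)^*(y)=\sup_{X\in\mathcal H_+\setminus\{0\}}E[U(X)-y(1-\varepsilon\zeta)X]. \tag{3.1}$$

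The following limit theorem is a variant of the convergence of optimal expected utilities studied by Kreps and Schachermayer [11], and it uses the same two-sided scheme of a dual bound and an approximate hedge. We include a proof because our terminal utilities vary with $k$. Below, $G_t$ denotes a centred normal variable with variance $t$.

PROPOSITION 3.1. *Fix $t>0$ and put $\varepsilon_k:=\sqrt{t/k}$. Let $U^k\in\mathcal U$ and $F^k:=(S_{\varepsilon_k})^kU^k$. Suppose that $F^k\to F$ in $\mathcal U$ and that $F^k\le\bar U$ for a fixed $\bar U\in\mathcal U$. Then a subsequence of $(U^k)$ converges to some $\widehat U\in\mathcal U$, and*
$$h_F(z)=E[h_{\widehat U}(z-t/2+G_t)],\qquad z\in\mathbb R. \tag{3.2}$$

PROOF. See Appendix B. □

Writing out the normal density turns (3.2) into
$$e^{z^2/(2t)}h_F(z)=\frac1{\sqrt{2\pi t}}\int_{\mathbb R} e^{za/t}\,e^{-a^2/(2t)}\,h_{\widehat U}(a-t/2)\,da. \tag{3.3}$$
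We now let $t\to\infty$. This is the mechanism behind Widder's theorem on positive solutions of the heat equation, which is used in [4, 14].

PROPOSITION 3.2. *Let $U\in\mathcal C$ satisfy (2.1), and let $0\le\varepsilon<\varepsilon_0$. Then there is $U_\varepsilon\in\mathcal W$ with $S_\varepsilon U_\varepsilon=U$, and its measure is carried by $(0,\Gamma]$. In particular, $\mathcal C\subseteq\mathcal W$.*

PROOF. Fix $t>0$. For large $k$, the definition of $\mathcal C$ gives $U^k\in\mathcal U$ such that $U=S_\varepsilon F^k$ with $F^k:=(S_{\varepsilon_k})^kU^k$. By Lemma 2.3, $F^k\le U$, and a subsequence of $(F^k)$ converges to some $F_t$ with $S_\varepsilon F_t=U$. By Proposition 3.1 and (3.3), there is a positive measure $\lambda_t$ on $\mathbb R$ such that
$$e^{z^2/(2t)}h_{F_t}(z)=\int e^{\gamma z}\,\lambda_t(d\gamma).$$

By Lemma 2.3 again, $F_t$ converges along a sequence $t\to\infty$ to some $U_\varepsilon\le U$ with $S_\varepsilon U_\varepsilon=U$. By Lemma A.1, $h_{F_t}\to h_{U_\varepsilon}$ at all continuity points of the limit. These functions are monotone, so the Laplace transforms of the $\lambda_t$ stay bounded at every real $z$. Consequently, a subsequence of $(\lambda_t)$ converges weakly to a finite measure $\nu$, and the Laplace transforms converge too.

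Thus $h_{U_\varepsilon}(z)=\int e^{\gamma z}\nu(d\gamma)$ on a dense set, and by monotonicity everywhere. Since $h_{U_\varepsilon}(-\infty)=0$ and $h_{U_\varepsilon}(z)=O(e^{\Gamma z})$, the measure $\nu$ is carried by $(0,\Gamma]$. The last claim is the case $\varepsilon=0$. □

PROPOSITION 3.3. *Let $U\in\mathcal C$ have measure $\nu$, and let $t>0$. Then every element of $\mathcal W$ with measure $\nu_t(d\gamma):=e^{-t\gamma(\gamma-1)/2}\nu(d\gamma)$ belongs to $\mathcal C$.*

PROOF. Fix a finite sequence $w$ of premia from $B$. For large $k$, we can write $U=(S_{\varepsilon_k})^kU^k$ with $U^k\in T_w(\mathcal U)$. Proposition 3.1 gives a limit $\widehat U$ that satisfies (3.2) with $F=U$. By Lemma 2.3, $\widehat U\in T_w(\mathcal U)$.

Equation (3.2) also holds with $\int e^{\gamma z}\nu_t(d\gamma)$ in place of $h_{\widehat U}(z)$. By (3.3) and uniqueness of Laplace transforms, these two monotone functions coincide. So $\widehat U\in\mathcal W$ has measure $\nu_t$. The claim follows because $T_w(\mathcal U)$ is invariant under adding constants and $w$ was arbitrary. □

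**4. The incomplete case.** Until the proof of Theorem 2.6 at the end of this section, $\xi$ is not complete. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal H$, and put
$$M_j:=E[\zeta^j],\qquad \kappa:=\tfrac18\|\zeta^2-\Pi(\zeta^2)\|^2.$$

LEMMA 4.1. *The vector $\theta$ can be chosen so that $\kappa>0$.*

PROOF. Otherwise the quadratic map $\theta\mapsto(\theta\cdot\xi)^2-\Pi((\theta\cdot\xi)^2)$ vanishes on $(0,\infty)^d$, hence everywhere. Then all products $\xi^i\xi^j$ lie in $\mathcal H$, so $\mathcal H$ contains every polynomial in $\xi$. As $\mathcal H$ is finite-dimensional, each $\xi^i$ satisfies a nontrivial polynomial equation. Thus $\xi$ takes finitely many values, and every function of $\xi$ is a polynomial in $\xi$. This means that $\xi$ is complete, a contradiction. □

We fix such a $\theta$ from now on.

4.1. *A fourth-order expansion.* Expansions of one-period portfolio problems in terms of moments go back to Samuelson [15]. The auxiliary quadratic problem below is of the kind used by Kramkov and Sîrbu [10]. What we need is that the dual operator is linear up to a single term of order four.

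PROPOSITION 4.2. *Fix $x_0>0$ and $C\ge1$. Consider nonconstant $U\in\mathcal W$ and $x\ge2x_0$ such that*
$$|U^{(j)}|\le C\text{ on }[x_0,\infty)\text{ for }1\le j\le5,\qquad U'(x)\ge1/C,\qquad -U''(x)\ge1/C. \tag{4.1}$$
*Put $y:=U'(x)$. Then, uniformly over all such $U$ and $x$, as $\varepsilon\searrow0$,*
$$(S_\varepsilon U)^*(y)=\sum_{j=0}^4\frac{(-\varepsilon)^jM_j}{j!}\,y^jV^{(j)}(y)-\kappa\,\varepsilon^4\,\frac{y^4V'''(y)^2}{V''(y)}+O(\varepsilon^5). \tag{4.2}$$

PROOF. Write $b_j:=U^{(j)}(x)$ and $a:=-y/b_2\in[C^{-2},C^2]$. In (3.1), substitute
$$X=x+\Delta,\qquad \Delta=\varepsilon a\zeta+\varepsilon^2H,\qquad H\in\mathcal H,$$
and denote the expectation by $J(H)$. It is concave on the convex set of admissible $H$.

Let $H$ range over a bounded set. For small $\varepsilon$, the coefficients of $\xi^1,\dots,\xi^d$ in $X$ are positive and of order $\varepsilon$. Since $\xi^i\ge-1$, we then have $X\ge x_0$, so $H$ is admissible. Taylor's formula, $E[\zeta]=0$ and $E|\xi|^5<\infty$ give
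$$\begin{aligned}
J(H)&=V(y)+E\Big[\varepsilon y\zeta\Delta+\frac{b_2}2\Delta^2+\frac{b_3}6\Delta^3+\frac{b_4}{24}\Delta^4\Big]+O(\varepsilon^5)\\
&=V(y)-\frac{b_2a^2}2\varepsilon^2+\frac{b_3a^3M_3}6\varepsilon^3+\Big(\frac{b_4a^4M_4}{24}+Q(H)\Big)\varepsilon^4+O(\varepsilon^5),
\end{aligned}$$
where $Q(H):=\frac12E[b_2H^2+b_3a^2\zeta^2H]$. The terms of order $\varepsilon^3$ that involve $H$ cancel because $y+b_2a=0$.

Put $\widehat H:=-b_3a^2\Pi(\zeta^2)/(2b_2)$, which is bounded uniformly in $U$ and $x$. Since $\|\Pi(\zeta^2)\|^2=M_4-8\kappa$, we have
$$Q(H)=Q(\widehat H)+\frac{b_2}2\|H-\widehat H\|^2,\qquad Q(\widehat H)=-\frac{b_3^2a^4}{8b_2}(M_4-8\kappa).$$
For small $\varepsilon$, it follows that $J<J(\widehat H)$ on the sphere $\|H-\widehat H\|=1$. By concavity, the supremum of $J$ equals its supremum over the enclosed ball. It is therefore given by the expansion above with $Q(\widehat H)$ in place of $Q(H)$.

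Finally, differentiating the identity $V'(U'(x))=-x$ gives
$$y^2V''(y)=-b_2a^2,\qquad y^3V'''(y)=-b_3a^3,\qquad y^4V^{(4)}(y)=a^4\Big(b_4-\frac{3b_3^2}{b_2}\Big).$$
Hence $y^4V'''(y)^2/V''(y)=-a^4b_3^2/b_2$. Substituting these four expressions yields (4.2). □

4.2. *Complex zeros.* For $U\in\mathcal W$, the function $h_U$ is entire and satisfies $|h_U(z)|\le h_U(\operatorname{Re}z)$. Formula (4.2) holds only for real arguments, but it restricts the zeros of $h_U'$ in the whole plane.

PROPOSITION 4.3. *If $U\in\mathcal C$ is nonconstant, then $h_U'$ has no simple zero in $\mathbb C$.*

PROOF. Take $U_\varepsilon$ from Proposition 3.2, with conjugate $V_\varepsilon$. Put
$$h:=h_U,\qquad h_\varepsilon:=h_{U_\varepsilon},\qquad \varphi(z):=V(e^{-z}),\qquad \varphi_\varepsilon(z):=V_\varepsilon(e^{-z}).$$

*Step 1: Convergence in the plane.* By (2.4), $V(cy)\le V_\varepsilon(y)\le V(y)$ with $c=1+O(\varepsilon)$. Hence $\varphi_\varepsilon-\varphi=O(\varepsilon)$ on compact real intervals. By convexity of $V_\varepsilon$, the functions $h_\varepsilon$ are uniformly bounded on such intervals, and therefore on compact subsets of $\mathbb C$.

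Since $\varphi_\varepsilon'(z)=e^{-z}h_\varepsilon(z)$, the $\varphi_\varepsilon$ are also entire and locally uniformly bounded. Lemma A.2 and Cauchy's estimates now give, for every $j\ge0$,
$$h_\varepsilon^{(j)}-h^{(j)}=O(\varepsilon^{1/2})\qquad\text{locally uniformly in }\mathbb C. \tag{4.3}$$

*Step 2: Verification of (4.1).* Put $x_0:=h(-1)/3>0$ and choose $z_0$ with $h(z_0)<x_0$. By (4.3), for small $\varepsilon$,
$$h_\varepsilon(-1)\ge2x_0,\qquad h_\varepsilon(z_0)<x_0,\qquad h_\varepsilon'(z_0)\ge h'(z_0)/2>0.$$
Repeated differentiation of $U_\varepsilon'(h_\varepsilon(z))=e^{-z}$ shows that $U_\varepsilon^{(j+1)}(h_\varepsilon(z))$ equals $e^{-z}h_\varepsilon'(z)^{-j}$ times a fixed polynomial in the ratios $h_\varepsilon^{(i)}(z)/h_\varepsilon'(z)$, $2\le i\le j$. For real $z$, these ratios lie in $(0,\Gamma^{i-1}]$, and $h_\varepsilon'$ is increasing. So the first five derivatives of $U_\varepsilon$ are bounded on $[x_0,\infty)$, uniformly in $\varepsilon$.

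Moreover, $-U_\varepsilon''(h_\varepsilon(z))=e^{-z}/h_\varepsilon'(z)$. Thus (4.1) holds for $U_\varepsilon$ and $x=h_\varepsilon(z)$, with one constant $C$ for all $z\in[-1,1]$ and all small $\varepsilon$.

*Step 3: Isolating the nonlinear term.* For $y=e^{-z}$, put
$$\Lambda_\varepsilon(z):=\sum_{j=0}^4\frac{(-\varepsilon)^jM_j}{j!}\,y^jV_\varepsilon^{(j)}(y).$$
This is a linear combination of $\varphi_\varepsilon$ and its first four derivatives, with bounded coefficients that do not depend on $z$. Hence the $\Lambda_\varepsilon$ are entire and locally uniformly bounded.

From $V_\varepsilon'(y)=-h_\varepsilon(z)$ we obtain
$$\frac{y^4V_\varepsilon'''(y)^2}{V_\varepsilon''(y)}=e^{-z}\frac{(h_\varepsilon''(z)+h_\varepsilon'(z))^2}{h_\varepsilon'(z)}.$$
Since $(S_\varepsilon U_\varepsilon)^*=V$, Proposition 4.2 and (4.3) yield, uniformly on $[-1,1]$,
$$\Lambda_\varepsilon-\varphi=\kappa\varepsilon^4N+O(\varepsilon^{9/2}),\qquad N(z):=e^{-z}\frac{(h''(z)+h'(z))^2}{h'(z)}. \tag{4.4}$$

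The functions
$$f_\varepsilon:=(\Lambda_{2\varepsilon}-\varphi)-16(\Lambda_\varepsilon-\varphi)$$
are entire and locally uniformly bounded. By (4.4), they are $O(\varepsilon^{9/2})$ on $[-1,1]$. By Lemma A.2, they are $O(\varepsilon^{17/4})$ on every compact subset of $\mathbb C$. For $\Psi_\varepsilon:=\varepsilon^{-4}(\Lambda_\varepsilon-\varphi)$, this means that
$$\Psi_{2\varepsilon}-\Psi_\varepsilon=\frac{f_\varepsilon}{16\varepsilon^4}=O(\varepsilon^{1/4})$$
locally uniformly in $\mathbb C$. Therefore $\Psi_{2^{-j}}$ converges, as $j\to\infty$, to an entire function $\Psi$.

By (4.4), $\Psi=\kappa N$ on $[-1,1]$. The identity theorem gives
$$\kappa\,(h''(z)+h'(z))^2=e^z\,\Psi(z)\,h'(z)\qquad\text{for all }z\in\mathbb C.$$
As $\kappa>0$, every zero of $h'$ is also a zero of $h''$. □

It remains to exclude multiple zeros. That the heat flow splits them is familiar from work on the de Bruijn–Newman constant; see Csordas, Smith and Varga [7]. We give a direct argument.

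PROOF OF THEOREM 2.6. Lemma 2.5 gives $\mathcal P\subseteq\mathcal C$, and $\mathcal W\subseteq\mathcal C$ if $\xi$ is complete. Together with Proposition 3.2, this settles the complete case.

Now let $\xi$ be incomplete, and let $U\in\mathcal C$ be nonconstant with measure $\nu$. The function
$$f(t,z):=\int\gamma\,e^{\gamma z-t\gamma(\gamma-1)/2}\,\nu(d\gamma)$$
is entire in both variables, is positive for real arguments and satisfies
$$\partial_tf=\tfrac12(\partial_zf-\partial_z^2f). \tag{4.5}$$
By Propositions 3.3 and 4.3, $f(t,\cdot)$ has no simple zero for any $t>0$.

Suppose that $f(t,\cdot)$ has a zero for some $t>0$. Among all such zeros, for all $t>0$, choose one of least multiplicity $m\ge2$, say $z_0$ at time $t_0$. For real $t$ near $t_0$, Rouché's theorem shows that $f(t,\cdot)$ has exactly $m$ zeros near $z_0$, counted with multiplicity. By minimality, they form a single zero $z(t)$ of multiplicity $m$.

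This point is a simple zero of $\partial_z^{m-1}f(t,\cdot)$, so $z(t)$ is differentiable by the implicit function theorem. Differentiate $\partial_z^{m-2}f(t,z(t))=0$ at $t_0$ and use (4.5). Since $\partial_z^{m-1}f(t_0,z_0)=0$, we obtain $\partial_z^mf(t_0,z_0)=0$. This contradicts the definition of $m$.

Thus $f(1,\cdot)$ has no zeros. It is of exponential type because $\nu$ has bounded support. Hadamard's factorization theorem gives $f(1,z)=be^{\gamma_0z}$, and positivity on the real line shows that $b>0$ and $\gamma_0\in\mathbb R$. By uniqueness of Laplace transforms, $\nu$ is concentrated at $\gamma_0$. Hence $U\in\mathcal P$. □

**5. Premia known in advance.** We finally show that incompleteness alone does not force constant relative risk aversion, so that an assumption like $(\mathcal R)$ is needed in Theorem 2.7.

THEOREM 5.1. *Let $(\mu_n)$ be any deterministic sequence in $D$, and let $0<\alpha_1<\alpha_2<1$. Then there is a deterministic PFPP with*
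$$\max(x^{\alpha_1},x^{\alpha_2})\le U_0(x)\le x^{\alpha_1}+x^{\alpha_2}.$$
*In particular, $U_0\notin\mathcal P$.*

PROOF. For $i=1,2$, put $g_n^i(x):=x^{\alpha_i}/\prod_{j=1}^nm_{\alpha_i}(\mu_j)$, so that $T_{\mu_n}g_n^i=g_{n-1}^i$. Subadditivity of the supremum gives
$$T_{\mu_n}(g_n^1+g_n^2)\le g_{n-1}^1+g_{n-1}^2 .$$
Hence the functions
$$U_n^k:=T_{\mu_{n+1}}\cdots T_{\mu_k}(g_k^1+g_k^2),\qquad k>n,$$
decrease in $k$ and lie between $\max(g_n^1,g_n^2)$ and $g_n^1+g_n^2$. Being concave, they converge locally uniformly to some $U_n\in\mathcal U$. Part 2 of Lemma 2.3 gives (2.2).

Finally, $U_0(x)\sim x^{\alpha_1}$ as $x\to0$ and $U_0(x)\sim x^{\alpha_2}$ as $x\to\infty$. No element of $\mathcal P$ behaves in this way. □

EXAMPLE. Consider a discounted Black–Scholes stock with fixed volatility $\sigma>0$. Its drift $\beta_n$ in period $n$ is revealed at time $n-1$. Suppose that the $\beta_n$ are i.i.d. and independent of the Brownian motion, and that their support is bounded and contains an interval $(0,\bar\beta)$.

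With continuous trading, each period is a complete market. By [1], the utility with inverse marginal $y^{-1}+y^{-2}$ then starts a PFPP.

If trading takes place only at integer times, we are in the setting of Section 2, with
$$\xi=e^{\sigma G_1-\sigma^2/2}-1,\qquad \sigma_n=e^{\beta_n},\qquad \mu_n=1-e^{-\beta_n}\in D=(-\infty,1).$$
Condition $(\mathcal R)$ holds, and $\xi$ is not complete. By Theorem 2.7, only the utilities in $\mathcal P$ start a PFPP, however small $\sigma$ is. If the drifts are deterministic instead, Theorem 5.1 provides non-CRRA processes again.

## APPENDIX A: TWO AUXILIARY LEMMAS

LEMMA A.1. *If $U^k\to U$ in $\mathcal U$ and $U^k\le\bar U\in\mathcal U$, then $(U^k)^*\to U^*$ locally uniformly, and $h_{U^k}\to h_U$ at every continuity point of $h_U$.*

PROOF. Fix $y>0$. Since $\bar U$ grows sublinearly and $U^k(1)$ is bounded, the suprema defining the conjugates can be restricted to a common interval $(0,L]$. By monotonicity, restricting them further to $[\delta,L]$ changes them by at most $\delta y$. This proves pointwise convergence. For convex functions, pointwise convergence implies locally uniform convergence, as well as convergence of the one-sided derivatives wherever the limit is differentiable. □

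LEMMA A.2. *Let $f_\varepsilon$ be entire functions that are locally uniformly bounded as $\varepsilon\searrow0$, and let $0<b<a$. If $f_\varepsilon=O(\varepsilon^a)$ uniformly on $[-1,1]$, then $f_\varepsilon=O(\varepsilon^b)$ uniformly on every compact subset of $\mathbb C$.*

PROOF. Put $M_\varepsilon(\rho):=\max_{|w|=\rho}|f_\varepsilon((w+w^{-1})/2)|$, so that $M_\varepsilon(1)=O(\varepsilon^a)$. For $1<\rho<R$, Hadamard's three circles theorem gives
$$M_\varepsilon(\rho)\le M_\varepsilon(1)^{1-s}M_\varepsilon(R)^s,\qquad s:=\log\rho/\log R.$$
Choose $\rho$ so large that the ellipse $\{(w+w^{-1})/2:|w|=\rho\}$ encloses the given compact set. Then choose $R$ so large that $a(1-s)\ge b$. The maximum principle gives the claim. □

## APPENDIX B: DEFERRED PROOFS

PROOF OF LEMMA 2.3. The set $K:=\{X\in\mathcal H_+:E[X]=1\}$ is compact, and $\ell_0=1$ on $K$. So $D$ is open and contains $0$. The function
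$$c(\mu,\mu'):=\max_{X\in K}\frac{\ell_{\mu'}(X)}{\ell_\mu(X)}\ge1$$
is continuous on $D^2$ and equals $1$ on the diagonal. Moreover, $c(\mu):=c(\mu,0)=1+O(|\mu|)$.

1. Holding cash gives the lower bound in (2.4). Jensen's inequality and $E[X]\le c(\mu)\ell_\mu(X)$ give the upper bound. Mixing payoffs shows that $T_\mu U$ is concave, and adding cash shows that it is nondecreasing. The other claims are immediate. We also note that
$$T_\mu U(x)\le T_{\mu'}U(c(\mu,\mu')x). \tag{B.1}$$

2. Let $(\mu_j,U^j)\to(\mu,U)$ and $\delta>0$, and put
$$\eta_j:=\sup_{x\ge\delta}\frac{|U^j(x)-U(x)|}{1+x}.$$
On $[L,\infty)$, the slopes of $U^j$ lie between $0$ and $U^j(L)-U^j(L-1)$, and likewise for $U$. Hence $\limsup_j\eta_j\le U(L)-U(L-1)$ for all large $L$. By (2.1), this gives $\eta_j\to0$.

Replacing a payoff $X$ by $X+\delta$ and using (B.1), we obtain, for each $x>0$,
$$T_{\mu_j}U^j(x)\le T_\mu U\big(c(\mu_j,\mu)(x+\delta)\big)+o(1),$$
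$$T_\mu U(x)\le T_{\mu_j}U^j\big(c(\mu,\mu_j)(x+\delta)\big)+o(1).$$
All these functions are nondecreasing, $T_\mu U$ is continuous, and $\delta$ is arbitrary. Thus $T_{\mu_j}U^j\to T_\mu U$ pointwise, and by concavity locally uniformly.

3. Put $F^j:=T_{w_j}U^j$. By (2.4), there is a constant $C$ such that $F^j(x/C)\le U^j(x)\le F^j(x)$. A locally bounded sequence of concave functions has a locally uniformly convergent subsequence. Its limit $U$ satisfies $U\le F$, so $U\in\mathcal U$. Part 2 gives $T_wU=F$. □

PROOF OF PROPOSITION 3.1. Write $V^k:=(U^k)^*$, $\bar V:=\bar U^*$ and $L_t:=\exp(-G_t-t/2)$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Note that $U^k\le F^k\le\bar U$.

*Step 1: A dual bound.* The map $\chi\mapsto(E[\chi],E[\chi\xi])$ sends the bounded functions of $\xi$ onto $\mathbb R^{d+1}$, because its image is a dense subspace. By correcting truncations of $\zeta$, we can therefore find bounded $\chi=\chi(\xi)$, arbitrarily close to $\zeta$ in $L^2$, such that $E[\chi X]=E[\zeta X]$ for all $X\in\mathcal H$. Fix such a $\chi$ and put
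$$\tau:=tE[\chi^2],\qquad Z^k:=\prod_{i=1}^k(1-\varepsilon_k\chi(\xi_i)).$$
For large $k$, all factors are positive. By the central limit theorem, $Z^k\to L_\tau$ in law. For every real $s$, we have $E[(1-\varepsilon_k\chi)^s]=1+O(1/k)$, so $E[(Z^k)^s]$ is bounded in $k$.

Replacing $\zeta$ by $\chi$ in (3.1) gives $(S_\varepsilon U)^*(y)\le E[U^*(y(1-\varepsilon\chi))]$ for all $U\in\mathcal U$ and small $\varepsilon$. Iterating this inequality, we obtain
$$F^*(y)\le\liminf_k(F^k)^*(y)\le\liminf_kE[V^k(yZ^k)]. \tag{B.2}$$

*Step 2: Compactness and the upper bound.* Fix $x>0$. Splitting the supremum that defines $V^k$ at $x$ gives
$$V^k(y)\le\max\{U^k(x),\ \bar V(y/2)-xy/2\}.$$
Suppose that $U^k(x)\to-\infty$ along a subsequence. Bound $U^k(x)$ by $-M$, pass to the limit in (B.2) using (2.3) and the moment bounds, and then let $M\to\infty$. For $y\ge1$, this gives
$$F^*(y)\le E[\bar V(yL_\tau/2)]-xy/2\le E[\bar V(L_\tau/2)]-xy/2 .$$
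For large $y$, this contradicts $F^*(y)\ge F(x/4)-xy/4$.

Hence $(U^k)$ is locally bounded, and a subsequence converges to some $\widehat U\in\mathcal U$ with conjugate $\widehat V$. By Lemma A.1, $V^k\to\widehat V$ locally uniformly. The inequalities $U^k(1)-y\le V^k(y)\le\bar V(y)$ and the moment bounds provide uniform integrability in (B.2). Thus $F^*(y)\le E[\widehat V(yL_\tau)]$. Letting $\chi\to\zeta$ in $L^2$ gives
$$F^*(y)\le E[\widehat V(yL_t)]. \tag{B.3}$$

*Step 3: The lower bound.* Let $0<\delta<M$, and let $g:\mathbb R\to[\delta,M]$ be nondecreasing and smooth with bounded derivatives. Put $u(s,a):=E[g(a+G_{t-s})]$ for $0\le s\le t$. Then $u\ge\delta$, $u_a\ge0$ and $u_s+\frac12u_{aa}=0$, and all derivatives of $u$ are bounded.

With $\varepsilon=\varepsilon_k$, $s_j:=j\varepsilon^2$ and $\zeta_i:=\theta\cdot\xi_i$, define
$$Y_j:=\varepsilon\sum_{i=1}^j(\zeta_i+\varepsilon),\qquad X_j:=u(0,0)+\sum_{i=1}^ju_a(s_{i-1},Y_{i-1})(Y_i-Y_{i-1}).$$
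Then $X$ is a self-financing wealth process for the premium $\varepsilon\Sigma\theta$. By Taylor's formula,
$$u(s_j,Y_j)-X_j=\frac{\varepsilon^2}2\sum_{i=1}^ju_{aa}(s_{i-1},Y_{i-1})(\zeta_i^2-1)+O\Big(\varepsilon^3\sum_{i=1}^j(1+|\zeta_i|^3)\Big).$$
For $j\le k$, the first term is a martingale with variance $O(k\varepsilon^4)$. The maximum of the second has expectation $O(k\varepsilon^3)$. By Doob's inequality, $\max_{j\le k}|u(s_j,Y_j)-X_j|\to0$ in probability.

Stop trading at the first time that $X_j\le\delta/2$, and call the resulting wealth $\widetilde X$. Since $u_a\ge0$ and $\zeta$ is bounded below, the loss in one step is at most $O(\varepsilon)$. So $\widetilde X\ge\delta/4$ for large $k$. The probability of stopping tends to zero, and $Y_k\to t+G_t$ in law. Hence $\widetilde X_k\to g(t+G_t)$ in law.

Backward induction gives $F^k(u(0,0))\ge E[U^k(\widetilde X_k)]$. By Fatou's lemma,
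$$F(u(0,0))\ge E[\widehat U(g(t+G_t))].$$
Since $u(0,0)=E[g(G_t)]=E[L_t\,g(t+G_t)]$, it follows that
$$F^*(y)\ge E\big[\widehat U(g(t+G_t))-yL_t\,g(t+G_t)\big].$$
The smallest maximizer of $x\mapsto\widehat U(x)-yL_tx$ over $[\delta,M]$ is a nondecreasing function of $t+G_t$. Take its mollifications for $g$ and use dominated convergence. Then let $\delta\searrow0$ and $M\nearrow\infty$, using monotone convergence. This proves that equality holds in (B.3).

*Step 4: Differentiation.* By convexity, we may differentiate this equality under the expectation. We obtain
$$h_F(z)=E[L_t\,h_{\widehat U}(z+G_t+t/2)].$$
Under the measure with density $L_t$, the variable $G_t$ is normal with mean $-t$ and variance $t$. This gives (3.2). □

The last lemma shows that the necessity and uniqueness statements of Theorem 2.7 also apply to the martingale formulation of [3].

LEMMA B.1. *Let each $U_n$ be $\mathcal F_{n-1}$-measurable, strictly increasing, strictly concave and differentiable, and let $U_0\in\mathcal U$. Suppose that*
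$$U_{n-1}(X_{n-1})\ge E[U_n(X_n)\mid\mathcal F_{n-1}],\qquad n\ge1,$$
*for every nonnegative self-financing wealth process $X$. Suppose also that, for every $x>0$, equality holds for some such process $X^x$ starting from $x$. Then (2.2) holds.*

PROOF. The supremum defining $T_\mu U(x)$ can be restricted to the payoffs $x(H+\delta)/\ell_\mu(H+\delta)$, where $H$ lies in a countable dense subset of $\mathcal H_+$ and $\delta>0$ is rational. Hold a rational amount $x$ in cash until time $n-1$ and then buy one of these payoffs. The assumed inequality gives $U_{n-1}\ge T_{\mu_n}U_n\ge U_n$ a.s. In particular, $U_n\in\mathcal U$.

The assumed equality now has two consequences. The functions $U_{n-1}$ and $T_{\mu_n}U_n$ agree at $X_{n-1}^x$, and $X_n^x$ is the one-period optimizer for the capital $X_{n-1}^x$. By continuity, it suffices to show that the values $X_n^x$, for rational $x>0$, are a.s. dense in $[0,\infty)$.

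Fix a realization $(\mu,U)$ of $(\mu_n,U_n)$. By compactness, upper semicontinuity and strict concavity, the optimizer $X(x)\in\mathcal H_+$ is unique and depends continuously on $x\ge0$, with $X(0)=0$. Adding one unit of cash gives
$$E[U'(X(x)+1)]\le T_\mu U(x+1)-T_\mu U(x)\longrightarrow0\qquad(x\to\infty).$$
Hence $X(x)\to\infty$ in probability. For almost every value of $\xi$, the map $x\mapsto X(x)$ is therefore a continuous surjection of $[0,\infty)$ onto itself, and so it preserves density. Since $\xi_n$ is independent of $(\mu_n,U_n)$, the claim follows by induction on $n$. □
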